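\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Tail behavior of linear recursions on trees\\ beyond regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ solve the fixed point equation
$$R\stackrel{\mathcal D}{=}\sum_{i=1}^N C_iR_i+Q,$$
where $(Q,N,C_1,C_2,\dots)$ is nonnegative and arbitrarily dependent. We estimate the tail of $R$ with no regularity assumption on the law of this vector. Under a moment condition of order greater than one, $-\log P(R>x)$ is comparable, after $x$ is scaled by a constant, to the value $J(x)$ of a deterministic optimization problem over finite trees. When the weights are less than one, $R$ has all moments and $J(x)=o(x)$, the formula is exact to first order. For independent weights we solve the optimization problem for every law of $N$. This characterizes the in-degree laws whose logarithmic tail is inherited by PageRank, and it produces new types of tails, such as $\exp(-\Theta(x\,m^{\log^*x}))$ for the limit of a Poisson Galton--Watson process of mean $m$. For bounded coefficients we give a necessary and sufficient condition for a Weibull tail at the critical exponent.
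\end{abstract}

\section{Introduction}

The subject of this paper is the right tail of the solution to
\begin{equation}\label{eq:main}
R\stackrel{\mathcal D}{=}\sum_{i=1}^N C_iR_i+Q .
\end{equation}
Here $(Q,N,C_1,C_2,\dots)$ is a nonnegative random vector, $N\in\{0,1,2,\dots\}\cup\{\infty\}$, and the $R_i$ are independent copies of $R$ that are also independent of this vector. If $N$ is an in-degree, $Q=1-d$ and $C_i=d/D_i$, where $d$ is the damping factor and the $D_i$ are out-degrees, then $R$ is the limiting PageRank of a typical vertex in several random graph models \cite{CLO,LO}. If $Q\equiv0$ and $C_i=1/E[N]$, then $R$ is the limit of a normalized Galton--Watson process. With $Q\equiv0$ and random weights it is the total mass of a multiplicative cascade.

Power laws are well understood. One mechanism is a root $\alpha$ of $E[\sum_iC_i^\alpha]=1$; see \cite{Kesten,Goldie} for $N\equiv1$ and \cite{JO12} for trees. The other is a regularly varying input \cite{BD,Grey,JO10,VL}. Olvera-Cravioto \cite{OC} treated the second mechanism for arbitrarily dependent vectors, showing that $R$ inherits the tail of $\sum_iC_i$ or of $Q$. For PageRank this says that a high rank comes from a high in-degree.

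Outside regular variation, the known results concern particular classes. For the Galton--Watson limit, Wachtel, Denisov and Korshunov \cite{WDK} studied several families of heavy-tailed offspring laws. Harris \cite{Harris} and Biggins and Bingham \cite{BB} found Weibull tails when the offspring law is bounded. For bounded random weights and $Q\equiv0$, Graf, Mauldin and Williams \cite{GMW} and Liu \cite{Liu} identified the Weibull exponent, with matching bounds under additional conditions. Weights that accumulate at $1$ can give Poissonian tails \cite{GG,AD}, as in the Quicksort equation \cite{Janson}.

Each of these results fixes the type of the input in advance. We ask what the tail of $R$ is for an \emph{arbitrary} input. For sums of independent random variables, the corresponding question was answered up to constants by Lata{\l}a \cite{Latala} and by Hitczenko and Montgomery-Smith \cite{HMS}, following a variational formula of Gluskin and Kwapie\'n \cite{GK} for log-concave tails. Our main result is an answer of this kind on trees. Normalize $E[R]=1$ and list the weights in decreasing order. Put $J(x)=0$ for $x\le1$ and, recursively,
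\begin{equation}\label{eq:bellman}
J(x)=\inf\Big\{1-\log P\Big(Q+\sum_iC_ix_i\ge x\Big)+\sum_iJ(x_i)\Big\},\qquad x>1,
\end{equation}
the infimum being over $x_i\ge1$, all but finitely many equal to $1$. This function does not involve the unknown law of $R$. Theorem \ref{T.Main} gives constants $K,\theta>0$ such that
\begin{equation}\label{eq:intro}
P(R>x)\ge K^{-1}e^{-J(2x)}\qquad\text{and}\qquad P(R>Kx)\le Ke^{-\theta J(x)},\qquad x\ge1 .
\end{equation}
If the weights are less than one and $R$ has all moments, any $\theta<1$ is allowed. If in addition $J(x)=o(x)$, the factors multiplying $x$ can be taken arbitrarily close to one.

We then solve \eqref{eq:bellman} in two settings. Theorem \ref{T.Heavy} extends the conclusion of \cite{OC}, on the logarithmic scale, to lognormal, Weibull and all other inputs with a concave hazard function between $\log x$ and $x$. Theorem \ref{T.IID} treats i.i.d.\ weights with maximal value $c<1$ and \emph{every} law of $N$. Its special cases include the following, where $\log^*x$ is the number of logarithms needed to bring $x$ to at most $1$.
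\begin{center}
\begin{tabular}{l|l}
order of $-\log P(N\ge n)$ & order of $-\log P(R>x)$\\ \hline
$n^\beta$, $\ 0<\beta\le1$ & $x^\beta$\\
$n^\beta$, $\ \beta>1$ & $x(\log x)^{\delta}$, $\ \delta=\log(1/c)/\log\frac{\beta}{\beta-1}$\\
$n\log n$ (e.g.\ Poisson) & $x\,c^{-\log^*x}$\\
$N$ has maximal value $m>1/c$ & $x^{\log m/\log(cm)}$
\end{tabular}
\end{center}
To our knowledge the general formula and the two middle rows are new even for the Galton--Watson limit. Corollary \ref{C.IID} gives a necessary and sufficient condition for $R$ and $N$ to have comparable logarithmic tails. Finally, Theorem \ref{T.Bounded} shows that for bounded coefficients the Weibull order is attained if and only if a logarithmic integral converges, and that in the non-arithmetic case the constant in the exponent then exists.

All these results concern $\log P(R>x)$. For a power law, \eqref{eq:intro} gives only the order $\log x$, and the work cited above is sharper. We also do not determine the constants in the two middle rows of the table.

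Section \ref{S.Construction} constructs $R$ and defines $J$ precisely. Section \ref{S.General} contains the main theorem. Its key ingredient is Proposition \ref{P.Uniform}, a bound on the iterates of \eqref{eq:main} that is uniform in the number of iterations. Sections \ref{S.Heavy}--\ref{S.Bounded} treat the three special cases, and the longer proofs are collected in Section \ref{S.Proofs}.

\section{Construction of a solution on a tree}\label{S.Construction}

Put $C_i=0$ for $i>N$, and
$$Z=\sum_iC_i,\qquad Y=Q+Z,\qquad \rho_s=E\Big[\sum_iC_i^s\Big].$$
Throughout the paper we assume that
\begin{equation}\label{eq:standing}
E[Y]=1,\qquad\text{and}\qquad E[Y^{s_0}]<\infty,\quad \rho_{s_0}<1\quad\text{for some }s_0>1 .
\end{equation}
The first condition is a normalization. If $\rho_1<1$ and $0<E[Q]<\infty$, it is achieved by rescaling $Q$. If $Q\equiv0$, it is the usual condition $\rho_1=1$. Since $Z<\infty$ a.s., we may and do arrange that $C_1\ge C_2\ge\cdots$, which does not affect \eqref{eq:main}. In particular $C_i\le Y/i$.

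Let $\mathcal U$ be the set of finite words in the positive integers, with root $\emptyset$, and let $|v|$ be the length of $v$. Attach to the nodes $v\in\mathcal U$ independent copies $(Q_v,C_{v1},C_{v2},\dots)$ of $(Q,C_1,C_2,\dots)$. Set $\Pi_\emptyset=1$, $\Pi_{vi}=\Pi_vC_{vi}$, and
$$R^{(n)}=\sum_{|v|<n}\Pi_vQ_v+\sum_{|v|=n}\Pi_v,\qquad n\ge0 .$$
This is a nonnegative martingale with $R^{(0)}=1$. It satisfies $R^{(n+1)}=Q+\sum_iC_iR_i^{(n)}$, where $R_i^{(n)}$ is computed in the subtree rooted at $i$.

\medskip\noindent{\bf Notation:} $K$ denotes a finite positive constant that may change from line to line, and $\|\cdot\|_s$ is the $L^s$ norm. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ is eventually bounded away from $0$ and $\infty$.

\subsection{Moments of $R^{(n)}$ and $R$}

Bounds of the following kind are known (see \cite{JO12}). We include a proof to keep track of the constants.

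\begin{lem}\label{L.Moments}
If $s>1$, $E[Y^s]<\infty$ and $\rho_s<1$, then $\sup_nE[(R^{(n)})^s]\le M_s$, where $M_s<\infty$ depends only on $s$ and on upper bounds for $\rho_s$ and $E[Y^s]$.
\end{lem}

\begin{proof}
The numbers $m_n=E[(R^{(n)})^s]$ are finite by Minkowski's inequality. Write $\xi=R^{(n+1)}$ and $\xi_i=R_i^{(n)}$, so that $\xi^s=Q\xi^{s-1}+\sum_iC_i\xi_i\xi^{s-1}$. For $\eta>0$,
$$\xi^{s-1}\le(1+\eta)(C_i\xi_i)^{s-1}+K_\eta(\xi-C_i\xi_i)^{s-1}.$$
The variable $\xi_i$ has mean one and is independent of $(C_i,\xi-C_i\xi_i)$. Hence, by Young's inequality,
$$m_{n+1}\le(1+\eta)\rho_sm_n+K_\eta E[Y\xi^{s-1}]\le(1+\eta)\rho_sm_n+\eta m_{n+1}+K_\eta'E[Y^s].$$
It remains to choose $\eta$ with $(1+\eta)\rho_s<1-\eta$.
\end{proof}

Thus $R^{(n)}$ converges a.s.\ and in $L^{s_0}$ to a variable $R$ with mean one, and $R=Q+\sum_iC_iR_i$, where $R_u$ denotes the limit in the subtree rooted at $u$. This is the solution that we study. If $\rho_1<1$, it equals $\sum_v\Pi_vQ_v$, the solution considered in \cite{OC}.

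\subsection{Plans and their cost}

A \emph{plan for} $x>1$ consists of a finite subtree $T\subset\mathcal U$ containing the root, together with targets $x_v\ge1$, $v\in\mathcal U$, such that $x_\emptyset=x$ and $x_v=1$ for $v\notin T$. Its \emph{cost} is
$$\sum_{v\in T}(1+\nu_v),\qquad\text{where}\quad \nu_v=-\log P\Big(Q+\sum_iC_ix_{vi}\ge x_v\Big).$$
In words, each node of $T$ must meet its target, given that its children in $T$ meet theirs and that its other children contribute their mean. Define $J(x)\in[0,\infty]$ as the infimum of the costs of all plans for $x$, and put $J(x)=0$ for $x\le1$.

The function $J$ is nondecreasing, and splitting a plan at the root gives \eqref{eq:bellman}. The plan $T=\{\emptyset\}$ shows that
\begin{equation}\label{eq:onenode}
J(x)\le1-\log P(Y\ge x).
\end{equation}
If $C_1\le1$ a.s., then for any plan for $x$ the numbers $y_v=x_v-\sum_i(x_{vi}-1)$ satisfy
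\begin{equation}\label{eq:telescope}
\nu_v\ge-\log P(Y\ge y_v)\qquad\text{and}\qquad\sum_{v\in T}y_v=x-1+|T|\ge x .
\end{equation}

\section{The general case}\label{S.General}

We begin with the lower bound. It rests on the classical idea of prescribing the top of the tree (see, e.g., \cite{Janson}).

\begin{lem}\label{L.Lower}
For $0<\epsilon<1$ and $x>0$,
$$P(R>(1-\epsilon)x)\ge\big(\epsilon/\|R\|_{s_0}\big)^{s_0/(s_0-1)}e^{-J(x)} .$$
\end{lem}

\begin{proof}
If $X\ge0$ has mean $\mu>0$, H\"older's inequality gives the Paley--Zygmund bound
\begin{equation}\label{eq:PZ}
P(X>(1-\epsilon)\mu)\ge\big(\epsilon\mu/\|X\|_{s_0}\big)^{s_0/(s_0-1)} .
\end{equation}
This settles the case $x\le1$. For $x>1$ fix a plan, and let $A$ be the event that $Q_v+\sum_iC_{vi}x_{vi}\ge x_v$ for all $v\in T$. Then $P(A)=\exp(-\sum_{v\in T}\nu_v)$. If $\partial T$ is the set of nodes outside $T$ whose parent is in $T$, then
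$$R=\sum_{v\in T}\Pi_vQ_v+\sum_{u\in\partial T}\Pi_uR_u .$$
Condition on the vectors attached to $T$. The $R_u$ remain i.i.d.\ with mean one. Induction from $\partial T$ towards the root shows that on $A$ the conditional mean $\mu$ of $R$ is at least $x$. The conditional $L^{s_0}$ norm of $R$ is at most $\mu\|R\|_{s_0}$. Now apply \eqref{eq:PZ} and optimize over plans.
\end{proof}

The difficulty is the converse, namely that all the ways for $R$ to be large are together not much more likely than the best single plan. An argument that loses a constant factor per generation would be useless, because good plans can be arbitrarily deep. We avoid such a loss by bounding $e^{\theta J}$ jointly with a power of $R^{(n)}$, which lets the contraction $\rho_s<1$ pay for each generation. The next proposition is proved in Section \ref{SS.Uniform}.

\begin{prop}\label{P.Uniform}
Let $s>1$, $0<\theta<1$, $1<r<1/\theta$ and $r'=r/(r-1)$. Suppose that $E[Y^{sr'}]<\infty$ and
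\begin{equation}\label{eq:chi}
\chi:=e^{2\theta}(1-\theta r)^{-1/r}\sum_i\|C_i^s\|_{r'}<1 .
\end{equation}
Then there is $F<\infty$ such that
\begin{equation}\label{eq:uniform}
E\big[(R^{(n)})^s\,e^{\theta\Phi(R^{(n)})}\big]\le F\qquad\text{for all }n\ge0,
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] $\Phi(z)=J(z/\lambda)$ for a suitable $\lambda\ge1$. Here $\lambda$ and $F$ depend only on $s,\theta,r$ and on upper bounds for $\chi$ and $E[Y^{sr'}]$.
\item[(ii)] $C_1\le1$ a.s., $0<\epsilon<1$ is given, and $\Phi(z)=\inf_{x\ge1}\{J(x)+\delta(z-(1+\epsilon)x)^+\}$ for a suitable $\delta>0$.
\end{enumerate}
\end{prop}

We can now state the main result.

\begin{thm}\label{T.Main}
Assume \eqref{eq:standing}.
\begin{enumerate}
\item[(a)] There are $\theta>0$ and $K\ge1$, depending only on $s_0$, $\rho_{s_0}$ and $E[Y^{s_0}]$, such that for all $x\ge1$,
$$P(R>x)\ge K^{-1}e^{-J(2x)}\qquad\text{and}\qquad P(R>Kx)\le Ke^{-\theta J(x)} .$$
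\item[(b)] Suppose that $C_1<1$ a.s.\ and that $Y$ has moments of all orders. Then the bounds in (a) hold for every $\theta<1$, with $K$ depending on $\theta$ and on the law of the vector.
\item[(c)] Under the assumptions of (b), for every $\theta<1$ and $\epsilon>0$ there are $\delta,K>0$ such that
$$P(R>(1+\epsilon)x)\le K\exp\big(-\theta\min\{J(x),\delta x\}\big),\qquad x\ge1 .$$
In particular, if $J(x)=o(x)$, then for every $\epsilon\in(0,1)$ and all large $x$,
$$(1-\epsilon)J((1-\epsilon)x)\le-\log P(R>x)\le(1+\epsilon)J((1+\epsilon)x).$$
\end{enumerate}
\end{thm}

{\sc Remarks:} (i) The law of the vector may have arbitrary gaps, $N$ may be infinite, and in (a) the weights may exceed one. (ii) If $R$ has all moments, then so does $Y=E[R\mid Q,C_1,C_2,\dots]$, and $\rho_s\le1$ for all $s\ge1$, which forces $C_1\le1$. So part (b) covers every solution with all moments, except those for which $C_1$ has an atom at $1$. (iii) The upper bounds also hold for $R^{(n)}$, uniformly in $n$.

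\begin{proof}[Proof of Theorem \ref{T.Main}]
The lower bounds follow from Lemmas \ref{L.Moments} and \ref{L.Lower}. Both choices of $\Phi$ in Proposition \ref{P.Uniform} are nondecreasing. So \eqref{eq:uniform} and Markov's inequality give
\begin{equation}\label{eq:markov}
P(R>z)\le\liminf_{n\to\infty}P(R^{(n)}>z)\le Fe^{-\theta\Phi(z)},\qquad z\ge1 .
\end{equation}
It remains to check \eqref{eq:chi}.

For (a), take $s=(1+s_0)/2$, so that $\rho_s\le\rho_{s_0}^{1/2}<1$. Let $r_0=s_0/s$ and $1/r'=1-\tau+\tau/r_0$, where $0<\tau<1$. Interpolation of norms, H\"older's inequality for the sum, and $C_i\le Y/i$ give
$$\sum_i\|C_i^s\|_{r'}\le\rho_s^{1-\tau}\Big(\|Y^s\|_{r_0}\sum_ii^{-s}\Big)^{\tau}.$$
This is less than one for small $\tau$, and then \eqref{eq:chi} holds for small $\theta$.

For (b) and (c), fix $\theta<1$ and $r\in(1,1/\theta)$. For $s\ge2$ we have $\|C_i^s\|_{r'}\le i^{-2}\|Y^2\|_{r'}$. Since $C_i<1$, dominated convergence shows that $\chi\to0$ as $s\to\infty$. Case (i) of the proposition now gives (b). In case (ii) we have $\Phi((1+2\epsilon)x)\ge\min\{J(x),\delta\epsilon x\}$, which gives the first claim of (c) after renaming $\epsilon$ and $\delta$. The second claim follows from the first and Lemma \ref{L.Lower}, which also shows that $J(x)\to\infty$.
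\end{proof}

\section{The case when one node dominates}\label{S.Heavy}

For heavy tails the root alone is an optimal plan. The two cases of \cite{OC} then merge, since $Q$ and $Z$ enter only through $Y=Q+E[R]\,Z$.

\begin{thm}\label{T.Heavy}
Suppose that $C_1<1$ a.s.\ and $-\log P(Y\ge x)\sim g(x)$, where $g:[0,\infty)\to[0,\infty)$ is concave, $g(x)/\log x\to\infty$ and $g(x)/x\to0$. Then
$$-\log P(R>x)\sim g(x)\qquad\text{as }x\to\infty .$$
\end{thm}

{\sc Remark:} For the Galton--Watson limit, results of this type, and sharper ones for subclasses, are in \cite{WDK}. Here the vector is arbitrarily dependent and the weights may accumulate at $1$.

\begin{proof}
The function $g$ is nondecreasing and subadditive, and $g(\lambda x)\le\lambda g(x)$ for $\lambda\ge1$. Also, $Y$ has all moments. By Theorem \ref{T.Main}(c) it is therefore enough to show that $J\sim g$. The upper bound is \eqref{eq:onenode}.

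Fix $\epsilon\in(0,1)$ and $y_0>0$ such that $-\log P(Y\ge y)\ge(1-\epsilon)g(y)$ for $y\ge y_0$. Consider a plan for $x$ of cost $p\le2g(x)$. The nodes with $y_v<y_0$ contribute at most $y_0|T|\le y_0p=o(x)$ to the sum in \eqref{eq:telescope}. So for large $x$,
$$p\ge(1-\epsilon)\sum_{v:\,y_v\ge y_0}g(y_v)\ge(1-\epsilon)g((1-\epsilon)x)\ge(1-\epsilon)^2g(x).\qedhere$$
\end{proof}

\section{The case of independent weights}\label{S.IID}

In this section $Q$ is bounded, say $Q\le A$, and $N$ is finite with an otherwise arbitrary law. Before being ordered, the $N$ weights are i.i.d.\ copies of a variable $C$, independent of $(Q,N)$. We assume that $C$ has essential supremum $c\in(0,1)$ and that, for some $a>0$,
\begin{equation}\label{eq:iid}
P(cN>1)>0,\qquad P(C>c-r)\ge\exp(-r^{-a})\quad\text{for all small }r>0 .
\end{equation}
The second condition holds if $C$ has an atom at $c$, as it does for PageRank and for the Galton--Watson limit. Condition \eqref{eq:standing} holds as soon as $E[Y]=1$ and $E[N^{s_0}]<\infty$.

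Put $w(x)=1-\log P(N\ge x)$, and for $p\ge1$ define
\begin{equation}\label{eq:V}
V(p)=\max\Big\{c^kn_1\cdots n_k:\ \sum_{j=1}^kn_1\cdots n_{j-1}\,w(n_j)\le p\Big\}.
\end{equation}
The maximum is over $k\ge0$ and positive integers $n_1,\dots,n_k$; the choice $k=0$ gives the value $1$.

More generally, consider a finite tree whose internal nodes $v$ have $n_v$ children. Call $\sum_{u\text{ leaf}}c^{|u|}$ its \emph{value} and $\sum_{v\text{ internal}}w(n_v)$ its \emph{price}. Then $V(p)$ is the largest value of a spherically symmetric tree of price at most $p$. Symmetry costs only a constant factor.

\begin{lem}\label{L.Symmetric}
Every finite tree of price at most $p$ has value at most $2V(3p)$.
\end{lem}

\begin{proof}
Let the tree have value $z$, and put $t=2p/z$. Maximize $t\cdot\text{value}-\text{price}$ over the finitely many trees of height at most $p$ whose internal nodes all satisfy $w(n_v)\le p$. The maximum is at least $p$. All subtrees rooted at a given depth face the same maximization problem, so there is a spherically symmetric maximizer. Let $n_1,\dots,n_k$ be its degrees.

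A subtree rooted at depth $j$ contributes $r_j=tc^kn_{j+1}\cdots n_k$ to $t\cdot\text{value}$. Its price is at most $r_j$, for otherwise it would be better to replace it by a leaf. Since $r_0\ge p$, there is a largest $j$ with $r_j\ge p$. If $j=k$, then $t\ge p$ and $z\le2$. Otherwise let $n'=\lceil p/r_{j+1}\rceil\le n_{j+1}$. The symmetric tree with degrees $(n',n_{j+2},\dots,n_k)$ has price at most $w(n')+n'r_{j+1}\le3p$. Its value is $n'r_{j+1}/(tc^j)\ge z/2$.
\end{proof}

For a random variable $X$ let $q_X(p)=\inf\{x:P(X>x)\le e^{-p}\}$. We write $f\approx g$ if there is $K$ such that $f(p)\le Kg(Kp)$ and $g(p)\le Kf(Kp)$ for all large $p$.

\begin{thm}\label{T.IID}
Under the assumptions of this section, $q_R\approx V$.
\end{thm}

\begin{proof}
\emph{Upper bound.} Let $n_0$ be the least integer with $cn_0>1$. Then $w(n_0)<\infty$. Take a plan for $x$ of cost at most $p$. For $v\in T$, let $n_v$ be the least $n\ge n_0$ with $A+c\sum_{i\le n}x_{vi}\ge x_v$. If $n_v>n_0$, the event in the definition of $\nu_v$ forces $N\ge n_v$, because $C_i\le c\,1(i\le N)$. So in all cases $w(n_v)\le w(n_0)(1+\nu_v)$. With $b=A/(cn_0-1)$ we also have
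$$x_v+b\le c\sum_{i\le n_v}(x_{vi}+b),\qquad v\in T .$$
Iterating from the root shows that $x/(1+b)$ is at most the value of a finite tree of price at most $w(n_0)p$. By Lemma \ref{L.Symmetric}, $J(x)<p$ implies $x\le KV(Kp)$. Theorem \ref{T.Main}(a) now gives $q_R(p)\le KV(Kp)$ for large $p$.

\emph{Lower bound.} Let $(n_1,\dots,n_k)$ attain $V(p)$. Since $V(p)\to\infty$, we have $k\ge1$ for large $p$. All $n_j\ge2$, because deleting a term $n_j=1$ raises the value and lowers the price. Put $L_j=n_1\cdots n_j$ and $r_j=r_0(k-j)^{-2}$ for $1\le j<k$. Choose $r_0$ so small that \eqref{eq:iid} applies and $\prod_{j<k}(c-r_j)\ge c^{k-1}/2$.

Work with the unordered weights, and select the root. For $j=1,\dots,k$, require each selected node at depth $j-1$ to have $N\ge n_j$, and select its first $n_j$ children. If $j<k$, also require the weights of these children to exceed $c-r_j$. Since $L_j\le2^{-(k-1-j)}L_{k-1}$ for $j<k$, and $L_{k-1}\le p$, this event has probability at least
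$$\exp\Big(-p-\sum_{j<k}L_jr_j^{-a}\Big)\ge e^{-Kp}.$$
Given the event, $R$ is at least $c^{k-1}/2$ times a sum of $L_k$ independent copies of $CR$, with $C$ and $R$ independent. By \eqref{eq:PZ} and Minkowski's inequality, this sum exceeds $L_kE[C]/2$ with probability bounded away from zero. Hence $q_R(Kp)\ge V(p)/K$.
\end{proof}

The next corollary evaluates \eqref{eq:V}. Its proof is in Section \ref{SS.Cor}.

\begin{cor}\label{C.IID}
\begin{enumerate}
\item[(a)] We have $q_R\approx q_N$ if and only if there is $K$ such that
\begin{equation}\label{eq:subadd}
w(kn/K)\le Kk\,w(n)\qquad\text{for all integers }k,n\ge1 .
\end{equation}
\item[(b)] Suppose that $w(n)/n\to\infty$, and that $w(n')/n'\le Kw(n)/n$ whenever $1\le n'\le n$. Let $\kappa(t)=\max_{n\ge1}\{nt-w(n)\}$, and choose $t_0>0$ such that $\kappa(t)\ge t/c$ for $t\ge t_0$. Put $t_{h+1}=\kappa(t_h)$ and $h(p)=\min\{h:t_h\ge p\}$. Then
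$$q_R(p)\asymp p\,c^{h(p)} .$$
\end{enumerate}
\end{cor}

{\sc Remarks:} (i) Part (a) says that PageRank has the logarithmic tail of the in-degree exactly when the hazard function of the in-degree is subadditive up to constants. It gives the first row of the table in the introduction.

(ii) Part (b) gives the other rows. If $w(n)\asymp n^\beta$ with $\beta>1$, then $\kappa(t)\asymp t^{\beta/(\beta-1)}$, so $h(p)=\log\log p/\log\frac{\beta}{\beta-1}+O(1)$. If $w(n)\asymp n\log n$, then $\log\kappa(t)\asymp t$, so $h(p)=\log^*p+O(1)$. If $N$ has maximal value $m$, then $\kappa(t)=mt-w(m)$ for large $t$, so $h(p)=\log p/\log m+O(1)$.

(iii) In particular, the limit $W$ of a Poisson Galton--Watson process of mean $m>1$ satisfies $-\log P(W>x)\asymp x\,m^{\log^*x}$. For the limiting PageRank on a sparse directed Erd\H{o}s--R\'enyi graph the order is $x\,d^{-\log^*x}$, whereas for the in-degree it is $x\log x$. The optimal trees in \eqref{eq:V} then have about $\log^*x$ generations.

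\section{The case of bounded coefficients}\label{S.Bounded}

We return to arbitrary dependence, and assume that
\begin{equation}\label{eq:bounded}
N\le m,\qquad Q\le A,\qquad C_1\le c<1\quad\text{a.s.},\qquad\text{and}\qquad P(Z>1)>0 .
\end{equation}
There is then a unique $\alpha>1$ with $\operatorname{ess\,sup}\sum_iC_i^\alpha=1$. Define
$$\gamma=\frac{\alpha}{\alpha-1},\qquad\Delta=1-\sum_iC_i^\alpha,\qquad\Psi(u)=-\log E[e^{-u\Delta}],\qquad\Lambda(t)=\log E[e^{tR}].$$
A point $(c_1,\dots,c_m)$ in the support of $(C_1,\dots,C_m)$ is \emph{critical} if $\sum_ic_i^\alpha=1$. The weights are \emph{non-arithmetic} if the logarithms of the nonzero coordinates of all critical points generate a dense subgroup of $\mathbb R$. The relevant condition is
\begin{equation}\label{eq:integral}
\int_1^\infty\frac{\Psi(u)}{u^2}\,du<\infty .
\end{equation}
The following proposition is proved in Section \ref{SS.Laplace}.

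\begin{prop}\label{P.Laplace}
Assume \eqref{eq:bounded}. If \eqref{eq:integral} fails, then $\Lambda(t)=o(t^\alpha)$ as $t\to\infty$. If \eqref{eq:integral} holds, then $\Lambda(t)\asymp t^\alpha$, and for non-arithmetic weights $\Lambda(t)/t^\alpha$ converges.
\end{prop}

\begin{thm}\label{T.Bounded}
Assume \eqref{eq:bounded}. If \eqref{eq:integral} fails, then $-x^{-\gamma}\log P(R>x)\to\infty$. If \eqref{eq:integral} holds, then $-\log P(R>x)\asymp x^\gamma$, and for non-arithmetic weights there is $H\in(0,\infty)$ such that
$$-\log P(R>x)\sim Hx^\gamma\qquad\text{as }x\to\infty .$$
\end{thm}

{\sc Remarks:} (i) This is a light-tailed counterpart of the implicit renewal theorem of \cite{Goldie,JO12}, with the expectation of $\sum_iC_i^\alpha$ replaced by its essential supremum. It replaces the sufficient conditions of \cite{GMW,Liu}, in the setting \eqref{eq:bounded}, by a necessary and sufficient one. In the arithmetic case a periodic factor can occur \cite{BB}. (ii) If $P(\Delta\le r)=\exp(-\exp(r^{-a}))$ for small $r$, then $\Psi(u)\asymp u(\log u)^{-1/a}$, so \eqref{eq:integral} holds if and only if $a<1$.

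\begin{proof}[Proof of Theorem \ref{T.Bounded}]
The lower bounds on $-\log P(R>x)$ follow from Chernoff's inequality. If $\Lambda(t)\asymp t^\alpha$, the Paley--Zygmund inequality gives
$$P\big(e^{tR}\ge\tfrac12e^{\Lambda(t)}\big)\ge\tfrac14e^{2\Lambda(t)-\Lambda(2t)}\ge e^{-Kt^\alpha}$$
for large $t$, and hence the upper bound. Finally, by Kasahara's Tauberian theorem \cite[Theorem 4.12.7]{BGT}, $\Lambda(t)\sim at^\alpha$ with $a>0$ implies $-\log P(R>x)\sim(\alpha-1)\alpha^{-\gamma}a^{1-\gamma}x^\gamma$.
\end{proof}

\section{Proofs}\label{S.Proofs}

\subsection{The uniform bound}\label{SS.Uniform}

To build a plan from a realization of the tree, we must decide which children of a node to include. We cannot include every child with a large value, since there may be infinitely many. We therefore include only those that occur too early in the list for their size. The others are charged to children with small values and larger weights.

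Let $\xi_1,\xi_2,\dots$ be i.i.d.\ and nonnegative. Fix $s>1$, $s_1=(1+s)/2$ and $b\ge2$. Call an index $i$ \emph{high} if $\xi_i>b$, and \emph{low} otherwise. Define
$$I_{-1}=(b,\infty),\quad D_{-1}=2,\qquad I_\ell=(b2^\ell,b2^{\ell+1}],\quad D_\ell=(b2^\ell)^{s_1}\quad(\ell\ge0).$$
Let $n^*$ be the supremum of the $n\ge0$ such that at least $n/2$ of the indices $1,\dots,n$ are high. Let $S_{-1}$ be the set of high indices $i\le n^*$. For $\ell\ge0$, list the indices $i>n^*$ with $\xi_i\in I_\ell$ as $i_1<i_2<\cdots$. Let $k_\ell$ be the supremum of the $k$ with $i_k\le kD_\ell$, or $0$ if there is none, and let $S_\ell$ consist of the first $k_\ell$ indices of the list. Put $S=\bigcup_{\ell\ge-1}S_\ell$.

A \emph{pattern} is a family $B=(B_\ell)_{\ell\ge-1}$ of disjoint finite sets of indices, almost all empty, with $B_\ell\subset[1,2|B_\ell|D_\ell]$. We also write $B$ for the union of these sets. Given $\theta>0$ and a measurable $\Phi\ge0$, put
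$$G_B=\prod_{\ell}\prod_{i\in B_\ell}2^{s+1}e^{\theta\Phi(\xi_i)}1(\xi_i\in I_\ell).$$

\begin{lem}\label{L.Selection}
Let $0<\eta<1$ and $F<\infty$. There is $b=b(s,F,\eta)\ge2$ such that the following statements hold whenever $E[\xi_1^se^{\theta\Phi(\xi_1)}]\le F$.
\begin{enumerate}
\item[(a)] $\sum_BE[G_B]\le1+\eta$, where the sum is over all patterns.
\item[(b)] Almost surely $S$ is finite and $(S_\ell)$ is a pattern. It remains a pattern if one index is removed.
\item[(c)] For every $n$, $\ \sum_{i\le n,\ i\notin S,\ i\text{ high}}\xi_i\le\eta\,\#\{i\le n:i\text{ low}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $g_\ell=2^{s+1}E[e^{\theta\Phi(\xi_1)};\xi_1\in I_\ell]$, so that $g_\ell\le2^{s+1}F(b2^{\ell\vee0})^{-s}$. There are at most $(2eD_\ell)^k$ choices for a set $B_\ell$ of size $k$. By independence,
$$\sum_BE[G_B]\le\prod_\ell\sum_{k\ge0}(2eD_\ell g_\ell)^k .$$
Since $\sum_\ell D_\ell g_\ell\le K(s)Fb^{s_1-s}$, the product is at most $1+\eta$ for large $b$.

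(b) If $n^*=\infty$, or some $k_\ell=\infty$, or infinitely many $S_\ell$ are nonempty, then infinitely many patterns have $G_B\ge1$. By (a) this has probability zero. By construction $S_\ell\subset[1,|S_\ell|D_\ell]$ for all $\ell\ge-1$. The last claim follows because $k\le2(k-1)$ for $k\ge2$.

(c) The sum is empty for $n\le n^*$. If $n>n^*$, more than $n/2$ of the indices up to $n$ are low. An index $i_k$ of the $\ell$th list that is not in $S$ satisfies $i_k>kD_\ell$, so at most $n/D_\ell$ such indices lie in $[1,n]$. The sum is therefore at most $n\sum_{\ell\ge0}b2^{\ell+1}/D_\ell$, and this is at most $\eta n/2$ for large $b$.
\end{proof}

We will use (c) through the following summation by parts. If $u_i,v_i,U\ge0$ and $\sum_{i\le n}u_i\le U+\sum_{i\le n}v_i$ for all $n$, then, since the weights are nonincreasing,
\begin{equation}\label{eq:abel}
\sum_iC_iu_i\le C_1U+\sum_iC_iv_i .
\end{equation}

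\begin{proof}[Proof of Proposition \ref{P.Uniform}]
Since $\rho_s\le\chi<1$, Lemma \ref{L.Moments} provides the constant $M_s$. The remaining constants are chosen in the following order. First take $\eta\in(0,1)$ with $\chi(1+\eta)^3<1$, and in case (ii) also $\eta\le\epsilon/2$. Take $K_\eta$ such that $(u+v)^s\le(1+\eta)u^s+K_\eta v^s$ for $u,v\ge0$. Put
$$K_0=2e^{2\theta}(1-\theta r)^{-1/r}K_\eta\|Y^s\|_{r'}\Big(2+\Big(\frac{s}{s-1}\Big)^sM_s\Big),\qquad F=1\vee\frac{K_0}{1-\chi(1+\eta)^3}.$$
Next let $b=b(s,F,\eta)$ be given by Lemma \ref{L.Selection}. In case (i) put $\lambda=b+1$ and $\delta=0$. In case (ii), $\delta$ is chosen in Step 1.

We prove \eqref{eq:uniform} by induction on $n$. It holds for $n=0$ because $\Phi(1)=0$. Assume it for $n$. Write $\xi_i=R_i^{(n)}$ and $\xi=Q+\sum_iC_i\xi_i=R^{(n+1)}$, and let $S$ be as above. The set $S$ depends only on $\mathcal G=\sigma(\xi_1,\xi_2,\dots)$, which is independent of $(Q,C_1,C_2,\dots)$.

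\medskip\noindent\emph{Step 1: the low children.} In case (i) put $U=0$. In case (ii) put
$$U=\sup_{k\ge0}\sum_{i\le k}\zeta_i,\qquad\zeta_i=(\xi_i-1-\epsilon/2)\,1(\xi_i\le b).$$
Here $|\zeta_i|\le b$, and $E[\zeta_i]\le-\epsilon/2$ because $E[\xi_i]=1$ and $b\ge2$. Thus $E[e^{t\zeta_i}]\le1$ for $t=\epsilon/(2b^2)$, and the maximal inequality for supermartingales gives $P(U>u)\le e^{-tu}$. We can therefore choose $\delta>0$, independently of $n$, such that
\begin{equation}\label{eq:U}
E[e^{\theta\delta U}]\le1+\eta(b+1)^{-s}.
\end{equation}
This inequality is trivial in case (i).

\medskip\noindent\emph{Step 2: a pathwise inequality.} We claim that
\begin{equation}\label{eq:pathwise}
\Phi(\xi)\le1+\Xi+\delta U+\sum_{i\in S}\big(1+\Phi(\xi_i)\big),\qquad\text{where}\quad P(\Xi>t\mid\mathcal G)\le e^{-t}\ \text{ for }t\ge0 .
\end{equation}
We will choose $\mathcal G$-measurable targets $x_i\ge1$, with $x_i=1$ for $i\notin S$. Given these, put
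$$\Theta=Q+\sum_iC_ix_i,\qquad\overline F(y)=P(\Theta\ge y\mid\mathcal G),\qquad\Xi=-\log\overline F(\Theta).$$
For any law, $\overline F(\Theta)$ is stochastically at least a uniform variable, so $\Xi$ has the stated tail. By \eqref{eq:bellman},
\begin{equation}\label{eq:JTheta}
J(\Theta)\le1+\Xi+\sum_{i\in S}J(x_i).
\end{equation}

In case (i) take $x_i=1\vee(\xi_i/\lambda)$ for $i\in S$. Lemma \ref{L.Selection}(c) and \eqref{eq:abel} give $\sum_{i\notin S}C_i\xi_i\le\lambda\sum_{i\notin S}C_i$. Hence $\xi/\lambda\le\Theta$, and \eqref{eq:pathwise} follows from \eqref{eq:JTheta}.

In case (ii), for $i\in S$ choose $x_i$ such that $J(x_i)+\delta u_i\le\Phi(\xi_i)+1$, where $u_i=(\xi_i-(1+\epsilon)x_i)^+$. This can be done measurably, since the infimum defining $\Phi$ may be restricted to rational $x$. Lemma \ref{L.Selection}(c), \eqref{eq:abel} and $C_1\le1$ give $\sum_{i\notin S}C_i\xi_i\le U+(1+\epsilon)\sum_{i\notin S}C_i$. Therefore
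$$\xi\le(1+\epsilon)(\Theta\vee1)+U+\sum_{i\in S}u_i,\qquad\text{so that}\qquad\Phi(\xi)\le J(\Theta)+\delta U+\delta\sum_{i\in S}u_i .$$
Again \eqref{eq:pathwise} follows from \eqref{eq:JTheta}.

\medskip\noindent\emph{Step 3: taking expectations.} For a finite set $B$ of indices, define
$$\bar\xi_B=1\vee\Big((b+1)\wedge\sup_{k\ge1}\frac1k\sum_{i\le k,\ i\notin B}\xi_i\Big).$$
For $B=S$ the supremum is at most $b+1$, by Lemma \ref{L.Selection}(c). So \eqref{eq:abel} gives $Q+\sum_{i\notin S}C_i\xi_i\le Y\bar\xi_S$. Using $|S|\le2^{|S|-1}$ for nonempty $S$, we obtain
$$\xi^s\le(1+\eta)\,2^{(s-1)(|S|-1)}\sum_{i\in S}C_i^s\xi_i^s+K_\eta Y^s\bar\xi_S^{\,s}.$$
Multiply this by $e^{\theta\Phi(\xi)}$ and use \eqref{eq:pathwise}. H\"older's inequality, applied conditionally on $\mathcal G$, gives
$$E[e^{\theta\Xi}X\mid\mathcal G]\le(1-\theta r)^{-1/r}\|X\|_{r'}\qquad\text{for }X=C_i^s\text{ and }X=Y^s .$$
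Put $a=e^{2\theta}(1-\theta r)^{-1/r}$. Since $2^{s-1}e^\theta\le2^{s+1}$, it follows that
\begin{align}
E[\xi^se^{\theta\Phi(\xi)}]\le{}&a(1+\eta)\sum_i\|C_i^s\|_{r'}\,E\big[1(i\in S)\,\xi_i^se^{\theta\Phi(\xi_i)}\,G_{S\setminus\{i\}}\,e^{\theta\delta U}\big]\label{eq:first}\\
&+aK_\eta\|Y^s\|_{r'}\,E\big[G_S\,\bar\xi_S^{\,s}\,e^{\theta\delta U}\big].\label{eq:second}
\end{align}

We bound both expectations by summing over patterns. Let $U_B$ be defined as $U$, after deleting the indices in $B$ from the sequence. It has the law of $U$, it is independent of $(\xi_j)_{j\in B}$, and it equals $U$ when all indices in $B$ are high. By Lemma \ref{L.Selection}, \eqref{eq:U} and the induction hypothesis, the expectation in \eqref{eq:first} is at most
$$\sum_{B\not\ni i}E\big[\xi_i^se^{\theta\Phi(\xi_i)}\big]\,E[G_B]\,E\big[e^{\theta\delta U_{B\cup\{i\}}}\big]\le F(1+\eta)^2 .$$
Similarly, the expectation in \eqref{eq:second} is at most $\sum_BE[G_B]\,E[\bar\xi_B^{\,s}e^{\theta\delta U_B}]$. The averages of an i.i.d.\ sequence form a reverse martingale, so Doob's inequality and \eqref{eq:U} give
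$$E\big[\bar\xi_B^{\,s}e^{\theta\delta U_B}\big]\le E[\bar\xi_\emptyset^{\,s}]+(b+1)^sE[e^{\theta\delta U}-1]\le1+\Big(\frac s{s-1}\Big)^sM_s+\eta .$$
Altogether,
$$E[\xi^se^{\theta\Phi(\xi)}]\le\chi(1+\eta)^3F+K_0\le F,$$
which completes the induction.
\end{proof}

\subsection{Evaluation of $V$}\label{SS.Cor}

\begin{proof}[Proof of Corollary \ref{C.IID}]
(a) Let $n(p)$ be the largest integer $n\ge0$ with $w(n)\le p$. Then $q_N\approx n(\cdot)$ and $V(p)\ge c\,n(p)$. By Theorem \ref{T.IID}, we must show that \eqref{eq:subadd} is equivalent to
\begin{equation}\label{eq:Vn}
V(p)\le Kn(Kp)\qquad\text{for all large }p .
\end{equation}
Assume \eqref{eq:subadd}, and let $(n_1,\dots,n_k)$ be admissible in \eqref{eq:V}, with $k\ge1$. Then $w(n_1\cdots n_k/K)\le Kn_1\cdots n_{k-1}w(n_k)\le Kp$. This gives \eqref{eq:Vn}.

Conversely, assume \eqref{eq:Vn}. Since $V(p)\to\infty$, $N$ is unbounded and $w$ is finite. After enlarging $K$, \eqref{eq:Vn} holds for all $p\ge1$. Applying it to the sequence $(k,n)$ gives
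\begin{equation}\label{eq:twolevel}
w(c^2kn/K)\le K\big(w(k)+kw(n)\big).
\end{equation}
Fix an integer $M\ge2K$ and an $n$ with $c^2n/K\ge M$. Then $w(Mk)/(Mk)\le\frac12w(k)/k+w(n)$. So $w(M^j)/M^j$ is bounded, and by monotonicity $w(k)=O(k)$. Substituting this into \eqref{eq:twolevel} gives \eqref{eq:subadd}.

(b) Since $t_{h+1}\ge t_h/c$, we have $h(Kp)=h(p)+O(1)$. It is thus enough to show that $V(p)\approx pc^{h(p)}$. Let $p>t_0$.

For the upper bound, let $(n_1,\dots,n_k)$ be admissible in \eqref{eq:V}. If $k=0$, we use $pc^{h(p)}\ge ct_0$. If $k\ge1$, put $L=n_1\cdots n_k$ and $\sigma=2p/L$. Apply the maps $t\mapsto n_jt-w(n_j)$ to $\sigma$, for $j=k,\dots,1$. The result is $\sigma L$ minus the price, which is at least $p$. Each of these maps is at most $\kappa$, which is increasing, so $\kappa^{\circ k}(\sigma)\ge p$.

If $\sigma<t_0$, it follows that $h(p)\le k$. Moreover $L\le pn_k/w(n_k)\le Kp$, so $c^kL\le Kpc^{h(p)}$. If instead $t_j\le\sigma<t_{j+1}$, then $h(p)\le j+k+1$ and $\sigma\ge t_0c^{-j}$. Again $c^kL=2pc^k/\sigma\le Kpc^{h(p)}$.

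For the lower bound, let $d_h$ attain the maximum in $t_h=\kappa(t_{h-1})$, and put $r_h=t_0d_1\cdots d_h$. By induction, the symmetric tree with degrees $(d_h,\dots,d_1)$ has price $r_h-t_h\ge0$. Hence there is a least $h$ with $r_h\ge p$, and $1\le h\le h(p)$. Let $n'=\lceil p/r_{h-1}\rceil\le d_h$. Since $w(d_h)\le d_ht_{h-1}\le d_hr_{h-1}$, the assumption on $w$ gives $w(n')\le Kn'r_{h-1}\le2Kp$. So the tree with degrees $(n',d_{h-1},\dots,d_1)$ has price at most $(2K+2)p$. Its value is at least $c^hp/t_0\ge c^{h(p)}p/t_0$.
\end{proof}

\subsection{The Laplace transform for bounded coefficients}\label{SS.Laplace}

Comparison with explicit functions is a standard way to bound such transforms; see \cite{AD,Janson}. Here the comparison function is built from $\Psi$.

\begin{proof}[Proof of Proposition \ref{P.Laplace}]
As $Y$ is bounded, \eqref{eq:telescope} gives $J(x)\ge x/K$ for $x>1$. By Theorem \ref{T.Main}(a), $\Lambda(t)$ is finite for small $t>0$. We have
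\begin{equation}\label{eq:Lambda}
\Lambda(t)=\log E\Big[\exp\Big(tQ+\sum_i\Lambda(C_it)\Big)\Big]\le At+m\Lambda(ct),
\end{equation}
so $\Lambda$ is finite on $[0,\infty)$. It is convex, and $\Lambda(t)\ge t$. The function $\Psi$ is concave and nondecreasing, with $\Psi(0)=0$.

\medskip\noindent\emph{Step 1: upper bounds propagate.} Suppose that $\Lambda(t)\le at^\alpha+M$ on $[0,T]$, where $T\ge1$ and $a,M\ge0$. If this bound holds with $a_k$ in place of $a$ on $[0,t_k]$, where $t_k=Tc^{-k}$, then by \eqref{eq:Lambda} it holds on $[0,t_{k+1}]$ with $a_{k+1}=a_k+At_k^{1-\alpha}+mMt_k^{-\alpha}$. Hence
\begin{equation}\label{eq:propagate}
\limsup_{t\to\infty}t^{-\alpha}\Lambda(t)\le a+K\big(T^{1-\alpha}+MT^{-\alpha}\big),
\end{equation}
with $K$ independent of $a$, $M$ and $T$. In particular $\Lambda(t)=O(t^\alpha)$.

\medskip\noindent\emph{Step 2: \eqref{eq:integral} fails.} Fix $\eta\in(0,1)$. Put $\delta=\alpha\eta/(2m)$, $\lambda=c^{1-\alpha}>1$ and $b=(A+1)/(\lambda-1)$. Since $Z\ge\lambda(1-\Delta)$, we have $Q+b-bZ\le-1+b\lambda\Delta$. Choose $t_0\ge m$ with $b\lambda\le\eta t_0^{\alpha-1}/2$. For a large $s_1$, define
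$$\varphi(s)=\eta+\delta\int_{s\wedge s_1}^{s_1}e^{-\alpha u}\Psi(e^{\alpha u})\,du,\qquad g(t)=t^\alpha\varphi(\log t)-bt,\qquad g(0)=0 .$$
The integral diverges as $s_1\to\infty$. We can therefore fix $s_1$ such that $\Lambda\le g+1$ on $[0,t_0]$. Since $\Psi$ is nondecreasing,
$$(C_it)^\alpha\big(\varphi(\log(C_it))-\varphi(\log t)\big)\le\frac\delta\alpha\Psi(t^\alpha).$$
If $t>t_0$ and $\Lambda\le g+1$ on $[0,ct]$, it follows that
$$tQ+\sum_i\Lambda(C_it)\le g(t)+m-t-\frac\eta2t^\alpha\Delta+\frac\eta2\Psi(t^\alpha).$$
By concavity, $\Psi(\eta t^\alpha/2)\ge\eta\Psi(t^\alpha)/2$, so \eqref{eq:Lambda} gives $\Lambda(t)\le g(t)$. By induction over the intervals $[0,t_0c^{-k}]$, we have $\Lambda\le g+1$ on $[0,\infty)$. Thus $\limsup t^{-\alpha}\Lambda(t)\le\eta$, and $\eta$ is arbitrary.

\medskip\noindent\emph{Step 3: \eqref{eq:integral} holds.} Let $t_k=c^{-k}$ and $a_k=\inf_{0<t\le t_k}(\Lambda(t)+1)/t^\alpha$. Then $a_k\ge t_k^{1-\alpha}>0$. For $t\in[t_k,t_{k+1}]$ put $u=a_kt^\alpha\ge t_k$. By \eqref{eq:Lambda}, $\Lambda(t)\ge u-m-\Psi(u)$. Since $\Psi(u)/u$ is nonincreasing,
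$$a_{k+1}\ge a_k\Big(1-\frac{m+\Psi(t_k)}{t_k}\Big).$$
Condition \eqref{eq:integral} gives $\sum_k\Psi(t_k)/t_k<\infty$, so $\inf_ka_k>0$. Together with Step 1, this proves that $\Lambda(t)\asymp t^\alpha$.

\medskip\noindent\emph{Step 4: non-arithmetic weights.} The function $f(s)=e^{-\alpha s}\Lambda(e^s)$ is bounded on $[0,\infty)$. It is also Lipschitz there, because $t\Lambda'(t)\le\Lambda(2t)$. Let $a=\liminf_{s\to\infty}f(s)$. Choose $s_n\to\infty$ such that $f(s_n)\to a$ and $f(s_n+\cdot)$ converges locally uniformly. The limit $f_\infty$ is Lipschitz, with $f_\infty\ge a$ and $f_\infty(0)=a$.

Let $(c_i)$ be a critical point. Restricting the expectation in \eqref{eq:Lambda} to a neighborhood of this point gives $\Lambda(t)\ge\sum_{c_i>r}\Lambda((c_i-r)t)-K_r$ for every $r>0$. Passing to the limit along $s_n$, and then letting $r\downarrow0$, yields
$$f_\infty(s)\ge\sum_{c_i>0}c_i^\alpha f_\infty(s+\log c_i).$$
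Since $\sum_ic_i^\alpha=1$, the set $\{f_\infty=a\}$ is invariant under adding $\log c_i$. It therefore contains the semigroup generated by all these negative numbers. By non-arithmeticity, the gaps of this semigroup shrink to zero at $-\infty$. Hence $f_\infty(s)\to a$ as $s\to-\infty$.

It follows that for all $\eta,W>0$ there are arbitrarily large $s$ with $f\le a+\eta$ on $[s,s+W]$. Apply \eqref{eq:propagate} with $a+\eta$ in place of $a$, with $T=e^{s+W}$, and with $M=\Lambda(e^s)\le Ke^{\alpha s}$. Letting $s\to\infty$ gives $\limsup f\le a+\eta+Ke^{-\alpha W}$. Since $\eta$ and $W$ are arbitrary, $f$ converges to $a$.
\end{proof}

\end{document}
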